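# Exact large-$N_c$ ground state and parity transition in the QCD Kondo effect for a single heavy quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single heavy quark coupled by a contact color exchange to massive light quarks, without assuming a form for the QCD Kondo condensate. We prove two-sided bounds on the exact impurity energy which close as $O(\ln N_c/N_c)$ at large $N_c$, and we obtain the complete zero-temperature phase diagram in this limit. At strong coupling the screening changes from negative parity at low density to positive parity at high density, through a first-order transition on a line given in closed form. At every $N_c$, we show that the mean-field minimum is a local positive-parity condensate on the high-density side of the same line. The particle-projected condensate, previously reported to be favored at high density, is never the minimum. We also find that a small light-quark mass strengthens the binding at large $N_c$.

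## I. Introduction

A charm or bottom quark in cold quark matter is a color impurity. Its color exchange with light quarks grows logarithmically near the Fermi surface, which is the QCD Kondo effect [1,2]. The resulting ground state has mostly been described by a mean field that mixes the light and heavy quarks, called the QCD Kondo condensate. This was done first for uniformly distributed heavy quarks [3,4], and then for one heavy quark among massless quarks [5].

Yasui, Suenaga, and Suzuki [6] extended the single-impurity analysis to massive light quarks. They compared several trial condensates numerically. They concluded that a scalar condensate $N_+$ is favored at low density, and that particle-projected (hedgehog) condensates $P_\pm$ are favored at high density. Mixtures of condensates and corrections to the mean field were not treated.

Beyond the mean field, the overscreened infrared behavior has been discussed in Refs. [7,8], and a $(1+1)$-dimensional model with a bulk gap has been solved by the Bethe ansatz [9]. These works do not compare the Dirac structures of the condensate. Two older results are also relevant. For impurities in metals, the one-hole variational state [10] gives the leading term of the $1/N$ expansion [11]. In vacuum, contact interactions generate heavy-light mesons in doublets of opposite parity [12].

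Our aim is to find the ground state of the model of Ref. [6] without trial condensates. We obtain three results.

1. At every $N_c\ge2$, including $N_c=3$, the mean-field minimum has no negative-parity component below an explicit coupling $G_*(\mu)$, and it is never a $P_\pm$ state. This removes the transition reported in Ref. [6].
2. The exact impurity energy obeys explicit upper and lower bounds, whose proof uses no expansion. They determine the energy at large $N_c$.
3. At large $N_c$, the curve $G=G_*(\mu)$ is an exact phase boundary. At finite density the parity of the screening cloud flips across it.

Section II reduces the model to four independent channels and derives an identity relating the two parities. Section III presents the results and compares them with Ref. [6]. Section IV concludes. The longer proofs are in the appendices.

## II. Formalism

### A. Hamiltonian and parity channels

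We take one light flavor with mass $m>0$ and momentum cutoff $\Lambda$, at zero temperature. We write $\Lambda_m=\sqrt{\Lambda^2+m^2}$ and assume $0\le\mu<\Lambda_m$ and $N_c\ge2$. The interaction of Ref. [6] is

$$
\mathcal L_{\rm int}=G\sum_\Gamma(\bar\psi\Gamma\hat f)(\hat f^\dagger\Gamma\psi)\,\delta(\boldsymbol x),\qquad \Gamma=1,\ i\gamma_5,\ i\boldsymbol\gamma,\ i\boldsymbol\gamma\gamma_5, \tag{1}
$$

with $G>0$ and the constraint $\hat f^\dagger\hat f=1$ on the static heavy quark.

In the Dirac representation, let $\psi(\boldsymbol 0)=(u,v)$ and $\hat f=(f,0)$. The bilinears $\hat f^\dagger\Gamma\psi$ are then $f^\dagger u$, $-if^\dagger v$, $f^\dagger\boldsymbol\sigma v$, and $-f^\dagger\boldsymbol\sigma u$, and the $\bar\psi\Gamma\hat f$ are their adjoints. The completeness of the Pauli matrices gives

$$
H=H_0+J\sum_{\alpha=1}^4\sum_{a,b=1}^{N_c}:\!\psi^\dagger_{\alpha a}\psi_{\alpha b}\!:|b\rangle\langle a|,\qquad J=2G. \tag{2}
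$$

Here $\psi_{\alpha a}$ is the light field at the origin, with Dirac index $\alpha$ and color $a$, and $|a\rangle$ is the color state of the heavy quark. The heavy-quark spin drops out. Both terms are normal ordered with respect to the free Fermi sea $|0\rangle$. Thus $H_0\ge0$, and $E_0=\inf\operatorname{spec}H$ is the exact impurity energy.

The free propagator at the origin is diagonal:

$$
\int_{|\boldsymbol p|<\Lambda}\frac{d^3p}{(2\pi)^3}\frac{\zeta+m\gamma_4}{\zeta^2-\boldsymbol p^2-m^2}
=\operatorname{diag}(\mathcal G_+,\mathcal G_+,\mathcal G_-,\mathcal G_-),\qquad
\mathcal G_\pm(\zeta)=\int\frac{\rho_\pm(\omega)\,d\omega}{\zeta-\omega}. \tag{3}
$$

The spectral densities vanish outside $m<|\omega|<\Lambda_m$, and inside this range they are

$$
\rho_\pm(\omega)=(\omega\pm m)\,\kappa(\omega)\ge0,\qquad \kappa(\omega)=\frac{\operatorname{sgn}\omega}{4\pi^2}\sqrt{\omega^2-m^2}. \tag{4}
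$$

The four Dirac components therefore generate mutually orthogonal channels, and all other partial waves are free. Equation (2) is exactly a four-channel Coqblin–Schrieffer model [13].

A hole in one of the two $+$ channels forms $J^P=0^+,1^+$ states with the heavy quark. A hole in a $-$ channel forms $0^-,1^-$ states. The two parities compete because $\rho_+>\rho_-$ in the Fermi sea, whereas $\rho_->\rho_+$ in the Dirac sea.

Let $n^h_\alpha$ and $n^p_\alpha$ be the integrals of $\rho_\alpha$ over $\omega<\mu$ and $\omega>\mu$, respectively. Then

$$
H=H_0-J\sum_\alpha\bigl(A_\alpha^\dagger A_\alpha-n^p_\alpha\bigr),\qquad A_\alpha=\sum_a\langle a|\,\psi^\dagger_{\alpha a}. \tag{5}
$$

### B. General QCD Kondo condensate

The scalar, pseudoscalar, vector, and axialvector mean fields $\Phi$, $\Phi_5$, $\boldsymbol\Phi$, and $\boldsymbol\Phi_5$ combine into an arbitrary $2\times4$ matrix $V=(V_+,V_-)$, where

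$$
V_+=\Phi-\boldsymbol\Phi_5\cdot\boldsymbol\sigma,\qquad V_-=-i\Phi_5+\boldsymbol\Phi\cdot\boldsymbol\sigma .
$$

The mean-field Hamiltonian is $H_V=H_0+\lambda f^\dagger f+(f^\dagger V\psi+{\rm h.c.})$, where $\lambda$ enforces the constraint on average. Define $X_\pm=V_\pm V_\pm^\dagger$ and $\Sigma=\mathcal G_+X_++\mathcal G_-X_-$. Integrating out the fermions gives

$$
F(X_+,X_-;\lambda)=-N_c\int\frac{d\nu}{2\pi}\ln\det\Bigl[1-\frac{\Sigma(\mu+i\nu)}{i\nu-\lambda}\Bigr]+\frac{\operatorname{tr}(X_++X_-)}{J}+2N_c\lambda\theta(-\lambda)-\lambda. \tag{6}
$$

The mean-field impurity energy is $\delta F=\min_V\max_\lambda F$. The $N_\pm$ condensates of Ref. [6] are the special cases $X_\pm\propto1$, $X_\mp=0$.

### C. Loop function and critical coupling

Both the mean-field and the exact impurity energies are controlled by

$$
\chi_\pm(z)=\int d\omega\,\rho_\pm(\omega)\frac{n(\omega)-n(z)}{z-\omega},\qquad n(\omega)=\theta(\mu-\omega). \tag{7}
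$$

For $z>\mu$ this is a sum over occupied states, and it decreases strictly to zero as $z$ grows. For $z<\mu$ it is a sum over empty states. We define the binding energy $\epsilon_\pm(g)$ as the positive root of

$$
g\,\chi_\pm(\mu+\epsilon)=1, \tag{8}
$$

and set $\epsilon_\pm(g)=0$ if there is no such root. For $\mu>m$ a root always exists, because $\chi_\pm$ diverges logarithmically at $z=\mu$.

Let $D(z)$ be the integral (7) with $\rho_\pm$ replaced by $\kappa$. Writing $\omega\pm m=(z\pm m)-(z-\omega)$ and using $\int\kappa\,d\omega=0$, we obtain the key identity

$$
\chi_\pm(z)=I+(z\pm m)D(z),\qquad I=\frac1{4\pi^2}\int_{\max(\mu,m)}^{\Lambda_m}p\,dE, \tag{9}
$$

where $p=\sqrt{E^2-m^2}$. The constant $I$ depends neither on the parity nor on $z$.

The function $D$ changes sign exactly once, from positive to negative, at a point that we call $z_0$. Indeed, $D>0$ for $z<\mu$, since all empty states have $\kappa>0$. For $z>\mu$,

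$$
4\pi^2 zD(z)=\theta(\mu-m)\int_m^\mu\frac{zp\,dE}{z-E}-\int_m^{\Lambda_m}\frac{zp\,dE}{z+E}. \tag{10}
$$

If $\mu\le m$, this is negative, so $z_0=\mu$. If $\mu>m$, it falls from $+\infty$ to $-4\pi^2I$ with a strictly negative derivative. It then has a single zero $z_0>\mu$, and $D'(z_0)<0$.

We define the critical coupling by

$$
G_*(\mu)=\frac{1}{2N_cW(\mu)},\qquad
W(\mu)=\begin{cases}\displaystyle\frac1{4\pi^2}\int_m^{\Lambda_m}p\,\frac{E+m}{E+\mu}\,dE,&\mu\le m,\\[2mm] I,&\mu\ge m.\end{cases} \tag{11}
$$

For $\mu\le m$, $W$ equals $\chi_-(\mu+0)$. The function $G_*$ is continuous and strictly increasing, and it diverges at $\mu=\Lambda_m$. At finite density, with $p_F=\sqrt{\mu^2-m^2}$,

$$
G_*(\mu)=\frac{4\pi^2}{N_c}\Bigl[\Lambda\Lambda_m-\mu p_F-m^2\ln\frac{\Lambda+\Lambda_m}{\mu+p_F}\Bigr]^{-1}. \tag{12}
$$

Finally, set $\vartheta=(z_0-m)/(z_0+m)$ for $\mu>m$ and $\vartheta=0$ for $\mu\le m$, so that $0\le\vartheta<1$. For all $z\ne\mu$,

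$$
\chi_-(z)-\vartheta\,\chi_+(z)\le(1-\vartheta)\,W. \tag{13}
$$

For $\mu>m$, Eq. (9) shows that the left side equals $(1-\vartheta)[I+(z-z_0)D(z)]$, and $(z-z_0)D\le0$. For $\mu\le m$, we have $\chi_-(z)\le I\le W$ when $z<\mu$, and $\chi_-(z)\le\chi_-(\mu+0)=W$ when $z>\mu$.

## III. Results

### A. Mean-field impurity energy

We first work in the approximation of Ref. [6], but allow all condensates at once.

**Theorem 1.** *Let $N_c\ge2$.*

*(a) For all $X_\pm\ge0$ and all $\lambda$,*

$$
F(X_++\vartheta X_-,0;\lambda)\le F(X_+,X_-;\lambda)-\frac{1-\vartheta}{J}\Bigl(1-\frac{G}{G_*(\mu)}\Bigr)\operatorname{tr}X_-. \tag{14}
$$

*Hence every minimizer has $\Phi_5=0$ and $\boldsymbol\Phi=\boldsymbol 0$ when $G<G_*(\mu)$.*

*(b) For $\mu>m$, one has $\delta F<0$, so the condensate is nonzero.*

*(c) No momentum-dependent condensate has a mean-field energy below $\delta F$. Every nontrivial $P_\pm$ state lies strictly above $\delta F$.*

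The proof is in Appendix A. The theorem covers the parameters of Ref. [6]. Since $p(E+m)/E^2\le3\sqrt3/4$,

$$
4\pi^2W(\mu)\le4\pi^2W(0)=\int_0^\Lambda\frac{p^2(E+m)}{E^2}\,dp\le\frac{3\sqrt3}{8}\Lambda^2 .
$$

For $N_c=3$ this gives $G_*\Lambda^2\ge16\pi^2/(9\sqrt3)>10$ at every $m$ and $\mu$, while Ref. [6] uses $G\Lambda^2=4.3$. At that coupling the minimum is a local positive-parity condensate for all $\mu>m$. It consists of the scalar field, possibly mixed with its heavy-spin partner, the axialvector field.

### B. Exact impurity energy

We now drop the mean-field approximation. It is useful to allow $K$ channels with separate couplings $J_\alpha>0$ in Eq. (5). The model (2) has $K=4$ and $J_\alpha=J$, and $N_f$ flavors with arbitrary masses give $K=4N_f$.

**Theorem 2.** *Choose any $\eta>0$ such that $J_\alpha\chi_\alpha(\mu-\eta)<1$ for all $\alpha$. Then, at every $N_c$,*

$$
-\max_\alpha\epsilon_\alpha\bigl((N_c+K-1)J_\alpha\bigr)-R\ \le\ E_0\ \le\ -\max_\alpha\epsilon_\alpha(N_cJ_\alpha), \tag{15}
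$$

$$
R=\sum_\alpha\Bigl[\frac{N_cJ_\alpha^2\,n^h_\alpha\,\chi_\alpha(\mu-\eta)}{1-J_\alpha\chi_\alpha(\mu-\eta)}+N_c\eta\Bigr]. \tag{16}
$$

*In particular, for the model (2) at fixed $g=2N_cG$,*

$$
E_0=-\max\{\epsilon_+(g),\epsilon_-(g)\}+O\Bigl(\frac{\ln N_c}{N_c}\Bigr) \tag{17}
$$

*uniformly in $\mu$. For $\mu\le m$ the error is $O(1/N_c)$.*

The proof is in Appendix B. The upper bound comes from the known one-hole singlet [10]. The new part is the lower bound, which holds for states with any number of particle-hole pairs and with any color and Dirac structure.

### C. Positive parity versus negative parity

We measure the screening in each parity by

$$
\mathcal O_\pm=J\sum_{\alpha\in\pm}\langle A_\alpha^\dagger A_\alpha\rangle\ge0 .
$$

This is the counterpart of the mean-field quantity $\operatorname{tr}X_\pm/J$. We evaluate it in any state with $\langle H\rangle-E_0=O(\ln N_c/N_c)$, so the existence of a normalizable ground state need not be assumed.

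**Theorem 3.** *As $N_c\to\infty$ at fixed $g=2N_cG$, the exact model has the following phases.*

| Region | Binding energies | Screening |
|---|---|---|
| $G>G_*(\mu)$ | $\epsilon_->\epsilon_+$ | negative parity |
| $G<G_*(\mu)$, $\mu\le m$ | $\epsilon_+=\epsilon_-=0$ | none |
| $G<G_*(\mu)$, $\mu>m$ | $\epsilon_+>\epsilon_-$ | positive parity |

*In the channel that screens,*

$$
\mathcal O_\pm=\frac{\chi_\pm(z)}{|\chi_\pm'(z)|}\bigg|_{z=\mu+\epsilon_\pm}+O\Bigl(\sqrt{\frac{\ln N_c}{N_c}}\Bigr). \tag{18}
$$

*In a channel that does not screen, $\mathcal O_\pm=O(\ln N_c/N_c)$. For $\mu>m$, the transition at $G=G_*(\mu)$ is of first order.*

*Proof.* Note that $G/G_*=gW$ and $\chi_+-\chi_-=2mD$.

Let $\mu>m$. By Eq. (9), $\chi_+(z_0)=\chi_-(z_0)=W$. If $gW<1$, both roots $\mu+\epsilon_\pm$ of Eq. (8) lie below $z_0$. There $D>0$, so $\epsilon_+>\epsilon_-$. If $gW>1$, both roots lie above $z_0$, where $D<0$, so $\epsilon_->\epsilon_+$.

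Let $\mu\le m$. Then $\chi_+<\chi_-<W$ for all $z>\mu$, and $\chi_-(\mu+0)=W$. Hence there is no root for $gW<1$, and $\epsilon_->\epsilon_+$ for $gW>1$.

The statements on $\mathcal O_\pm$ are derived in Appendix C. On the line $gW=1$ with $\mu>m$, both roots equal $z_0$, and $\chi'_\pm(z_0)=(z_0\pm m)D'(z_0)$. Therefore

$$
\frac{\partial\epsilon_\pm}{\partial\ln G}=\frac{W}{(z_0\pm m)\,|D'(z_0)|}.
$$

The two slopes differ, so the limiting energy has a kink. ∎

Because $G_*$ increases with $\mu$, only three sequences occur as the chemical potential is raised from zero.

- For $G<G_*(0)$, the heavy quark is unscreened up to $\mu=m$ and has a positive-parity Kondo cloud beyond it.
- For $G_*(0)<G<G_*(m)$, it first binds an antiquark into a $0^-$ or $1^-$ meson. It then becomes unscreened, and acquires the positive-parity cloud at $\mu=m$.
- For $G>G_*(m)$, the negative-parity state persists into quark matter. Its parity flips at the unique Fermi momentum satisfying

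$$
N_cG\int_{p_F<|\boldsymbol p|<\Lambda}\frac{d^3p}{(2\pi)^3}\frac1{\sqrt{\boldsymbol p^2+m^2}}=1. \tag{19}
$$

The three phases meet at $(\mu,G)=(m,G_*(m))$.

### D. Interpretation: resonance widths and the light-quark mass

The difference from Ref. [6] can be traced to two places.

First, the width in Eq. (18) of Ref. [6] is $\pi(\rho_++\rho_-)\tilde\phi$, at an energy cost $\tilde\phi/G$. By our Eq. (6), a field producing this width has $X_+=X_-=\tilde\phi$ and costs $2\tilde\phi/G$. The $P_\pm$ state actually mixes the heavy quark with the $\pm$ channels only, whose weight at the impurity is $\rho_\pm$. The ratio $2/(1+m/\mu)$, which drives the transition in Ref. [6], is exactly the overcounting factor $(\rho_++\rho_-)/\rho_+$ at the Fermi surface.

Second, Eq. (17) of Ref. [6] uses $\rho_+$ in the Fermi sea and $\rho_-$ in the Dirac sea for both $N_\pm$. By our Eq. (3), each parity has the same function $\rho_\pm$ in both seas. The Dirac sea therefore favors negative parity, in agreement with the ordering of heavy-light mesons in vacuum [12].

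At weak coupling and $\mu>m$, Eq. (8) gives

$$
\ln\frac{\mu}{\epsilon_+}=\frac{2\pi^2}{N_cG\,(\mu+m)\,p_F}+O(1). \tag{20}
$$

This provides an independent check. For $m=0$ and $G=G_c/4$, where $G_c$ is the color-current coupling of Ref. [5], the exponent is $8\pi^2/(N_cG_c\mu^2)$. It agrees with the one-loop renormalization-group scale in Eq. (10) of that paper. The hedgehog solution in Eq. (23) of the same paper has half this exponent.

Equation (20) also changes the role of the mass. Massless quarks were found in Ref. [6] to bind most strongly. However, $(\mu+m)p_F$ is largest at $m=\mu/2$, and it exceeds its massless value for $0<m<0.839\,\mu$. With several flavors at common $G$ and $\mu$, Theorem 2 selects the flavor with the largest $(\mu+m)p_F$ at large $N_c$ and weak coupling. A strange quark in this mass range then binds more strongly than massless up and down quarks.

The enhancement by a small mass is not restricted to weak coupling. At fixed $\mu>0$, the functions $I$ and $D(z)$ with $z>\mu$ change only by $O(m^2\ln m)$ as $m\to0$. Equations (8) and (9) then give

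$$
\max\{\epsilon_+,\epsilon_-\}=\epsilon+\frac{|1-gW|}{g\,z\,|\chi'(z)|}\,m+o(m), \tag{21}
$$

where $\epsilon$, $z=\mu+\epsilon$, $W$, and $\chi$ are evaluated at $m=0$. The binding increases linearly with $m$ everywhere except on the transition line.

## IV. Conclusion and outlook

We have determined the ground-state energy and the screening parity of a single heavy quark among massive light quarks, exactly at large $N_c$ and with a proved error bound. The density-driven transition in this model is a change from negative to positive parity, on the line (19). It requires $G>G_*(m)$. At the weaker coupling of Ref. [6], the mean-field minimum for $N_c=3$ has positive parity throughout quark matter, and no transition to a hedgehog condensate occurs.

Several questions remain open.

- The bounds (15) hold at $N_c=3$, but they are sharp only at large $N_c$. At $N_c=3$, our parity statement is the mean-field Theorem 1, which excludes negative parity for $G<G_*$ but does not establish it for $G>G_*$.
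- We have not studied the low-energy excitations. Since a channel asymmetry is a relevant perturbation [14], we expect the mass to reduce the four channels to two in the infrared, leading to the fixed point analyzed in Ref. [8]. We have not proved this.
- The mass was taken to be uniform. Equation (21) suggests that a self-consistent chiral condensate may be enhanced near the heavy quark.

## Appendix A: Proof of Theorem 1

**(a)** The heavy-quark propagator of $H_V$ has the spectral representation

$$
[i\nu-\lambda-\Sigma(\mu+i\nu)]^{-1}=\int\frac{d\mathcal A(z)}{\mu+i\nu-z},
$$

where $d\mathcal A$ is a positive $2\times2$ matrix measure whose total mass is the unit matrix. We differentiate Eq. (6) and use

$$
\int\frac{d\nu}{2\pi}\frac{1}{(\mu+i\nu-z)(\mu+i\nu-\omega)}=-\frac{n(\omega)-n(z)}{z-\omega}.
$$

This gives, at fixed $\lambda$,

$$
dF=\sum_\pm\operatorname{tr}\Bigl\{dX_\pm\Bigl[\frac1J-N_c\int d\mathcal A(z)\,\chi_\pm(z)\Bigr]\Bigr\}. \tag{A1}
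$$

Consider the path $(X_++t\vartheta X_-,\,(1-t)X_-)$ for $0\le t\le1$. Along it,

$$
\frac{dF}{dt}=-\frac{1-\vartheta}{J}\operatorname{tr}X_-+N_c\int\operatorname{tr}[X_-\,d\mathcal A(z)]\,\bigl[\chi_-(z)-\vartheta\chi_+(z)\bigr].
$$

The measure $\operatorname{tr}[X_-d\mathcal A]$ is positive and has mass $\operatorname{tr}X_-$. For $t<1$ it can have an atom at $z=\mu$ only if $\mu\le m$. Such an atom contributes the mean of the one-sided limits of $\chi_-$, which also obeys Eq. (13). Hence

$$
\frac{dF}{dt}\le-(1-\vartheta)\Bigl(\frac1J-N_cW\Bigr)\operatorname{tr}X_- .
$$

Integration over $t$ gives Eq. (14).

The gain in Eq. (14) is independent of $\lambda$, so it survives the maximization over $\lambda$. A minimizer exists, because the positive term in Eq. (6) grows quadratically in $V$ and the fermion energy falls at most linearly. For $G<G_*$ it must have $X_-=0$.

**(b)** Take $X_+=x\cdot1$ and $X_-=0$. We have $F\le-|\lambda|$ at $x=0$, and $\partial_xF\le2/J$ by Eq. (A1). As $(x,\lambda)\to0$, the measure $d\mathcal A$ concentrates at $z=\mu$, where $\chi_+$ diverges. Thus $\partial_xF<0$ for small $x$ and $|\lambda|\le\lambda_0$, with some $\lambda_0>0$. For $|\lambda|>\lambda_0$ we have $F\le2x/J-\lambda_0$. Hence $\max_\lambda F<0$ for small $x>0$, while $\max_\lambda F=0$ at $V=0$.

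**(c)** Any condensate, momentum dependent or not, defines a color-symmetric Gaussian state with $\langle f^\dagger f\rangle=1$. Its mean-field energy for the interaction (1) is

$$
\mathcal E=\langle H_0\rangle-J\sum_{s,\alpha}|M_{s\alpha}|^2,\qquad M_{s\alpha}=\sum_a\langle f^\dagger_{sa}\psi_{\alpha a}\rangle,
$$

where $s$ is the heavy-quark spin. Choose the constant matrix $V_{s\alpha}=-JM_{s\alpha}^*$. For every $\lambda$,

$$
\mathcal E=\langle H_V\rangle+\frac{\operatorname{tr}VV^\dagger}{J}-\lambda\ \ge\ F(X_+,X_-;\lambda).
$$

Hence $\mathcal E\ge\delta F$. Equality requires the state to be a ground state of $H_V$, so that its fully occupied one-particle subspace is invariant under $H_V$.

In a $P_\pm$ state this subspace contains the whole free Dirac sea. If $V\ne0$, invariance implies that it also contains the heavy-quark orbitals in the range of $V$. One such orbital is then filled in all $N_c\ge2$ colors, contradicting $\langle f^\dagger f\rangle=1$. If $V=0$, a nontrivial $P_\pm$ state has $\mathcal E=\langle H_0\rangle>0\ge\delta F$. ∎

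## Appendix B: Proof of Theorem 2

Write $\psi^\dagger_{\alpha a}=h_{\alpha a}+q^\dagger_{\alpha a}$, where $h$ annihilates a hole and $q^\dagger$ creates a particle. The only nonzero anticommutators are

$$
\{h_{\alpha a},h^\dagger_{\alpha a}\}=n^h_\alpha,\qquad\{q_{\alpha a},q^\dagger_{\alpha a}\}=n^p_\alpha .
$$

Correspondingly, $A_\alpha=B_\alpha+C_\alpha$, where $B_\alpha$ contains $h$ and $C_\alpha$ contains $q^\dagger$. For a normalized state $\Psi=\sum_a|a\rangle\Psi_a$,

$$
B_\alpha\Psi=\sum_ah_{\alpha a}\Psi_a,\qquad C_\alpha\Psi=\sum_aq^\dagger_{\alpha a}\Psi_a .
$$

We have $H_0\ge H_h+\sum_\alpha H_{p,\alpha}$. Here $H_h$ is the kinetic energy of the holes in the $K$ channels, and $H_{p,\alpha}$ is that of the particles in channel $\alpha$.

### 1. Upper bound

The state $|a\rangle|0\rangle$ has zero energy. Next, take the color singlet of the heavy quark with one hole in channel $\alpha$, with normalized wave function $\varphi(\omega)$. It contains no particles, and its energy is

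$$
\int_{\omega<\mu}(\mu-\omega)|\varphi|^2\,d\omega-N_cJ_\alpha\Bigl|\int_{\omega<\mu}\sqrt{\rho_\alpha}\,\varphi\,d\omega\Bigr|^2. \tag{B1}
$$

If $\epsilon_\alpha(N_cJ_\alpha)>0$, the choice $\varphi\propto\sqrt{\rho_\alpha}/(\mu+\epsilon_\alpha-\omega)$ minimizes this rank-one problem and gives $-\epsilon_\alpha$. This proves the upper bound.

Equation (B1) also shows that $\epsilon_\alpha(g)$ is a supremum of affine functions of $g$ with slopes in $[0,n^h_\alpha]$. Hence

$$
0\le\epsilon_\alpha(g')-\epsilon_\alpha(g)\le n^h_\alpha\,(g'-g)\qquad(g'\ge g). \tag{B2}
$$

### 2. An inequality for $K$ channels

For canonical fermions $c_{\alpha a}$ and arbitrary vectors $\phi_\alpha$,

$$
\sum_a\Bigl\|\sum_\alpha c^\dagger_{\alpha a}\phi_\alpha\Bigr\|^2\le(N_c+K-1)\sum_\alpha\|\phi_\alpha\|^2. \tag{B3}
$$

To see this, introduce the ${\rm U}(K)$ generators $\mathsf E_{\alpha\beta}=\sum_ac^\dagger_{\alpha a}c_{\beta a}$. The left side equals $\langle\phi,(N_c-T)\phi\rangle$, where $T=\sum_{\alpha\beta}|\alpha\rangle\langle\beta|\otimes\mathsf E_{\beta\alpha}$.

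The Fock space decomposes into irreducible representations with highest weights $\ell_1\ge\dots\ge\ell_K\ge0$. Their quadratic Casimir is $\mathcal C(\ell)=\sum_i\ell_i(\ell_i+K+1-2i)$. Tensoring with $\mathbb C^K$ adds one box in some row $i\le K$. On that component,

$$
T=\tfrac12\bigl[\mathcal C(\ell+e_i)-\mathcal C(\ell)-K\bigr]=\ell_i+1-i\ \ge\ 1-K,
$$

which proves Eq. (B3).

### 3. Hole contribution

We use the Birman–Schwinger principle, which has been applied in a similar way to the Fermi polaron [15]. Let

$$
\bar\epsilon=\max_\alpha\epsilon_\alpha\bigl((N_c+K-1)J_\alpha\bigr)
$$

and take $\epsilon>\bar\epsilon$. Let $\mathbf B$ be the column of operators $\sqrt{J_\alpha}B_\alpha$.

For each $t\ge0$,

$$
e^{-tH_h/2}h^\dagger_{\alpha a}=\sqrt{w_\alpha(t)}\;c^\dagger_{\alpha a}(t)\,e^{-tH_h/2},\qquad w_\alpha(t)=\int_{\omega<\mu}\rho_\alpha\,e^{-t(\mu-\omega)}d\omega .
$$

The $c_{\alpha a}(t)$ are canonical fermions, because the channels are orthogonal. Using Eq. (B3) and $H_h\ge0$,

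$$
\begin{aligned}
\langle\phi,\mathbf B(H_h+\epsilon)^{-1}\mathbf B^\dagger\phi\rangle
&=\int_0^\infty dt\,e^{-\epsilon t}\sum_a\Bigl\|\sum_\alpha\sqrt{J_\alpha w_\alpha(t)}\;c^\dagger_{\alpha a}(t)\,e^{-tH_h/2}\phi_\alpha\Bigr\|^2\\
&\le(N_c+K-1)\sum_\alpha J_\alpha\,\chi_\alpha(\mu+\epsilon)\,\|\phi_\alpha\|^2\ \le\ \|\phi\|^2 .
\end{aligned}
$$

Thus $\|\mathbf B(H_h+\epsilon)^{-1/2}\|\le1$. Letting $\epsilon\downarrow\bar\epsilon$ gives

$$
\sum_\alpha J_\alpha\|B_\alpha\Psi\|^2\le\langle H_h\rangle+\bar\epsilon. \tag{B4}
$$

This step uses none of the kinetic energy of the particles.

### 4. Particle contribution

Set $Q_\alpha=\sum_{a,b}\|q_{\alpha b}\Psi_a\|^2$. The Cauchy–Schwarz inequality gives

$$
\|C_\alpha\Psi\|^2-n^p_\alpha=-\sum_{a,b}\langle q_{\alpha b}\Psi_a,q_{\alpha a}\Psi_b\rangle\le Q_\alpha. \tag{B5}
$$

We also have $\|B_\alpha\|^2=\|\sum_ah_{\alpha a}h^\dagger_{\alpha a}\|=N_cn^h_\alpha$, and $q$ anticommutes with $h$. Therefore

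$$
|\langle B_\alpha\Psi,C_\alpha\Psi\rangle|=\Bigl|\sum_b\langle B_\alpha q_{\alpha b}\Psi,\Psi_b\rangle\Bigr|\le\sqrt{N_cn^h_\alpha Q_\alpha}. \tag{B6}
$$

Abbreviate $\chi^\eta_\alpha=\chi_\alpha(\mu-\eta)$, and consider the following one-particle operator on the states with $\omega>\mu$:

$$
(\omega-\mu)-\frac{|\sqrt{\rho_\alpha}\rangle\langle\sqrt{\rho_\alpha}|}{\chi^\eta_\alpha}.
$$

It is a rank-one perturbation of a nonnegative operator, so it has at most one negative eigenvalue. The function $\sqrt{\rho_\alpha}/(\omega-\mu+\eta)$ is an eigenvector with eigenvalue $-\eta$. By the Pauli principle, each color can occupy this level only once. Hence

$$
\langle H_{p,\alpha}\rangle\ge\frac{Q_\alpha}{\chi^\eta_\alpha}-N_c\eta. \tag{B7}
$$

### 5. Lower bound and the large-$N_c$ limit

Inserting Eqs. (B4)–(B7) into Eq. (5) gives

$$
\langle H\rangle\ge-\bar\epsilon+\sum_\alpha\Bigl[\Bigl(\frac1{\chi^\eta_\alpha}-J_\alpha\Bigr)Q_\alpha-2J_\alpha\sqrt{N_cn^h_\alpha Q_\alpha}-N_c\eta\Bigr].
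$$

Minimizing over each $Q_\alpha\ge0$ yields $-\bar\epsilon-R$, which completes the proof of Eq. (15).

Now let $J_\alpha=O(1/N_c)$ and choose $\eta=\Lambda_m/N_c^2$. Since $\rho_\alpha$ is bounded,

$$
\chi_\alpha^\eta\le\ln(1+N_c^2)\,\max_\omega\rho_\alpha ,
$$

so $R=O(\ln N_c/N_c)$ uniformly in $\mu$. For $\mu\le m$, $\chi^\eta_\alpha$ stays bounded as $\eta\to0$, so $R=O(1/N_c)$. By Eq. (B2), replacing $N_c+K-1$ with $N_c$ in $\bar\epsilon$ costs only $O(1/N_c)$. This proves Eq. (17). ∎

## Appendix C: Order parameters

We use the standard convexity argument [16]. Multiply the coupling of the $\pm$ channels by $1+s$, with $|s|\le1/2$, and call the new Hamiltonian $H_s$. In the state under consideration,

$$
\inf\operatorname{spec}H_s\le\langle H_s\rangle=\langle H\rangle-s\,(\mathcal O_\pm-2Jn^p_\pm).
$$

Applying Theorem 2 to both $H$ and $H_s$ gives

$$
s\,\mathcal O_\pm\le\max\{\epsilon_\pm((1+s)g),\epsilon_\mp(g)\}-\max\{\epsilon_+(g),\epsilon_-(g)\}+O\Bigl(\frac{\ln N_c}{N_c}\Bigr). \tag{C1}
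$$

Suppose that the $\pm$ channels do not screen, and that we are away from the phase boundary. The two maxima then coincide for a fixed small $s>0$, so $0\le\mathcal O_\pm\le O(\ln N_c/N_c)$.

Suppose instead that they screen. Then $\epsilon_\pm$ is smooth in $g$, and the difference of the maxima is $s\,g\,\epsilon_\pm'(g)+O(s^2)$. Taking $|s|=(\ln N_c/N_c)^{1/2}$ with both signs gives

$$
\mathcal O_\pm=g\,\epsilon'_\pm(g)+O\Bigl(\sqrt{\frac{\ln N_c}{N_c}}\Bigr).
$$

Differentiating Eq. (8) gives $g\,\epsilon_\pm'=\chi_\pm/|\chi'_\pm|$, which proves Eq. (18). ∎
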